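# Vertex-Labeled Distance Oracles for Directed Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A vertex-labeled distance oracle stores a weighted graph with labeled vertices and, given a vertex $u$ and a label $\lambda$, reports the distance from $u$ to the nearest vertex labeled $\lambda$. Evald, Fredslund-Hansen and Wulff-Nilsen showed that in undirected planar graphs, an exact distance oracle with space $s(n)$ and query time $q(n)$ yields a vertex-labeled one with space $s(n)+O(n\log^2 n)$ and query time $O(q(n)\log n+\log^3 n)$.

We extend this reduction to directed graphs and to graphs excluding any fixed minor, and we remove both additive overheads. Our structure consists of $O(n)$ words and two ordinary oracles on minor-free graphs of size $O(n)$. A query makes $O(\log n)$ oracle calls and spends $O(\log n)$ further time. For planar inputs both graphs are planar, so planar digraphs have exact vertex-labeled oracles with $n^{1+o(1)}$ space and $\log^{3+o(1)}n$ query time.

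The main tool is a linear-size point location structure for Voronoi diagrams that sees the query vertex only through distance queries. Its number of distance queries is asymptotically optimal in that model.

## 1 Introduction

A *distance oracle* is a data structure that reports the distance between two given vertices of a graph. For weighted planar digraphs, exact oracles come within subpolynomial factors of linear space and constant query time [3, 19], and they can be built in almost linear time [22]. For weighted digraphs excluding a fixed minor, subquadratic space suffices for logarithmic query time [15].

Often the destination is specified only by its type, as when a driver asks for the closest charging station. In the *vertex-labeled* problem every vertex has a label, and a query $(u,\lambda)$ asks for the distance from $u$ to the nearest vertex labeled $\lambda$. Adding one sink per label would turn this into an ordinary distance query, but it can create arbitrarily large clique minors.

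Evald, Fredslund-Hansen and Wulff-Nilsen [8] nevertheless reduced the labeled problem to the ordinary one in undirected planar graphs. Their proof cuts the plane along shortest paths. It relies on two shortest paths meeting in a single subpath, which fails in digraphs, and on left and right turns, which require an embedding. We give a different reduction. Its central step uses only that the degree is bounded and that all minors of the graph are sparse.

### 1.1 Related work on vertex-labeled distance oracles

The closest result is the reduction of [8], with space $s(n)+O(n\log^2 n)$, query time $O(q(n)\log n+\log^3n)$, and polynomial additional preprocessing time. For trees, linear space and $O(\log\log n)$ query time are achievable and optimal [10].

Most other work concerns approximate answers. Constant stretch in general graphs is studied in [5, 13, 25], and stretch $1+\epsilon$ in undirected and directed planar graphs in [18, 23].

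### 1.2 Our contributions

Weights are non-negative throughout. Hidden constants may depend on the excluded minor or the genus.

**Theorem 1.** *For every $h$ there are constants $h'$ and $C$ with the following property. Suppose that weighted $K_{h'}$-minor-free digraphs on at most $n$ vertices have an exact distance oracle with space $s(n)$, query time $q(n)$ and preprocessing time $t(n)$. Then weighted $K_h$-minor-free digraphs on $n$ vertices have an exact vertex-labeled distance oracle with*

- *space $2s(Cn)+O(n)$,*
- *query time $O(q(Cn)\log(k+1))$, where $k\ge1$ is the number of vertices with the queried label, and*
- *preprocessing time $2t(Cn)+\operatorname{poly}(n)$.*

*The reduction is deterministic, and a query also returns a nearest vertex with the label. The theorem remains true if both classes are replaced by planar digraphs, or both by digraphs of Euler genus at most $g$. Each version also holds with undirected graphs on both sides.*

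Items 1–3 below use the oracles of [3], item 4 uses that of [24], and item 5 uses that of [15]. In each case the cited oracle has the same space bound and answers queries a logarithmic factor faster.

**Corollary 2.** *Weighted planar digraphs have exact vertex-labeled distance oracles with*

1. *$n^{1+o(1)}$ space and $\log^{3+o(1)}n$ query time;*
2. *$n\log^{2+o(1)}n$ space and $n^{o(1)}$ query time;*
3. *$n^{4/3+o(1)}$ space and $\log^{2+o(1)}n$ query time;*
4. *$O(n)$ space and $O(n^{1/2+\epsilon})$ query time, for any fixed $\epsilon>0$.*

*For every $h$ there is an $\epsilon_h>0$ such that $K_h$-minor-free digraphs with positive weights have such an oracle with*

5. *$O(n^{2-\epsilon_h})$ space and $O(\log^2 n)$ query time.*

Proposition 11 shows that logarithmically many calls are necessary when the query vertex is accessible only through the oracle. It does not rule out faster structures of other kinds. Two further questions are left open here: whether the additional preprocessing can be made near-linear, and whether one can always take $h'=h$.

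Section 2 collects definitions and tools. Section 3 proves Theorem 1 from a point location lemma. Section 4 proves that lemma and the lower bound.

## 2 Preliminaries

We write $d_G(u,v)$ for the distance from $u$ to $v$ in $G$, and $u\leadsto v$ for the shortest path when it is unique. Labels are numbered consecutively. The vertices labeled $\lambda$ form a nonempty set $V_\lambda$, and
$$d_G(u,\lambda)=\min_{v\in V_\lambda}d_G(u,v).$$

Degree, adjacency, connectivity and minors always refer to the underlying simple undirected graph. A word holds a pointer or a number, and arithmetic and comparisons take constant time. For integer input weights, all weights we construct are integers with $O(\log n)$ more bits.

**Assumptions about the input.** We assume that $G$ is connected and *bidirected*, meaning that the reverse of every arc is present, possibly with another weight. To arrange this, join the components by bridges and add the missing reverse arcs. Give all new arcs a weight $\Lambda$ exceeding the total original weight. This preserves the classes in Theorem 1, where we may assume $h\ge3$. An answer of at least $\Lambda$ is reported as $\infty$.

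Call a graph *tame* if it is connected and bidirected, has positive weights, and has unique shortest paths. The following routine perturbation is proved in Appendix A.

**Lemma 3.** *Given a connected bidirected graph and $\gamma>0$, one can increase its weights in polynomial time so that it becomes tame and every distance grows by less than $\gamma$. Symmetric weights can be kept symmetric.*

### 2.1 Minors and embeddings

A graph $F$ is *$\kappa$-almost embedded* if $F=F_0\cup F_1\cup\dots\cup F_p$ with $p\le\kappa$ and the following hold.

- $F_0$ is embedded in a surface of Euler genus at most $\kappa$.
- The *vortices* $F_1,\dots,F_p$ are pairwise vertex-disjoint.
- There are disjoint closed discs $D_1,\dots,D_p$ in the surface. The disc $D_j$ meets $F_0$ exactly in $V(F_0)\cap V(F_j)$, and these vertices lie on its boundary.
- If $w_1,\dots,w_m$ are these vertices in boundary order, then $F_j$ has a path decomposition $X_1,\dots,X_m$ with $w_i\in X_i$ and $|X_i|\le\kappa$.

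This definition allows no apex vertices. We use two known facts.

- A $\kappa$-almost embedded graph excludes a clique minor whose order depends only on $\kappa$ [14].
- For every $h$ there is a $\delta$ such that every $K_h$-minor-free graph on $p$ vertices has at most $\delta p$ edges [20].

The next lemma is the usual vertex splitting, carried out in the vortices as well as in the surface (compare [14, 21]).

**Lemma 4.** *Let $F$ be $\kappa$-almost embedded, with $\kappa\ge1$. One can construct a $(2\kappa+1)$-almost embedded graph $F'$ with $O(|V(F)|)$ vertices and maximum degree at most $\kappa+2$, and a surjection $\pi:V(F')\to V(F)$, such that every $\pi^{-1}(v)$ is connected and every edge of $F$ is the image of an edge of $F'$. If $F$ has no vortices, then $F'$ embeds in the same surface.*

*Proof.* Let $v\in V(F_0)$ have edges $e_1,\dots,e_d$ in $F_0$, in rotation order. If $v$ lies on a disc, start the order at the disc. Replace $v$ by a path $v_0v_1\cdots v_d$ and attach $e_i$ to $v_i$. Keep $v_0$ at the position of $v$, and draw the rest of the path close to it and outside the discs.

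Replace each vortex as follows. Create a vertex $(v,i)$ for each $v\in X_i$, and make each $X_i\times\{i\}$ a clique. Join $(v,i)$ to $(v,i+1)$ whenever both exist, and join $(w_i,i)$ to $(w_i)_0$. With $X_{m+1}=\emptyset$, the sets
$$\{(w_i)_0\}\cup(X_i\times\{i\})\cup(X_{i+1}\times\{i+1\})$$
form a path decomposition of the new vortex. Each has at most $2\kappa+1$ vertices.

Let $\pi$ send each copy to its original. The bags containing a vertex are consecutive, so its copies are connected. Every old edge has a copy. Surface vertices have degree at most $3$, and the other vertices have degree at most $(\kappa-1)+2+1$. There are at most $(\kappa+1)|V(F_0)|+2|E(F_0)|$ vertices, which is $O(|V(F)|)$ by Euler's formula. ∎

### 2.2 Voronoi diagrams

Let $H$ be tame, write $d=d_H$, and fix a total order on its vertices. Let $S$ be a nonempty set of vertices, called *sites*, with real *offsets* $\beta(s)$. A vertex $u$ *prefers* site $t$ to site $s$ if, lexicographically,
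$$(d(u,t)+\beta(t),\,t)<(d(u,s)+\beta(s),\,s).$$
Let $\sigma_S(u)$ be the site of $S$ that $u$ prefers to all others. The *cell* of $s$ is $\mathrm{Vor}_S(s)=\{u:\sigma_S(u)=s\}$. The following property is standard.

**Lemma 5.** *If $x$ lies on $u\leadsto s$ and $x$ prefers $t$ to $s$, then $u$ prefers $t$ to $s$. In particular, if $u\in\mathrm{Vor}_S(s)$, then all of $u\leadsto s$ lies in $\mathrm{Vor}_S(s)$.*

*Proof.* We have
$$d(u,t)+\beta(t)\le d(u,x)+d(x,t)+\beta(t)\le d(u,x)+d(x,s)+\beta(s)=d(u,s)+\beta(s).$$
If equality holds throughout, then the two sites are tied at $x$, so $t<s$. ∎

Thus a nonempty cell contains its site $s$. The shortest paths from its vertices to $s$ form a spanning tree $T_s$ of the cell, rooted at $s$.

### 2.3 Separators and decompositions

Consider a rooted tree decomposition $\mathcal T$ of $G$ with bags $B_x$. For a vertex $v$, let $\tau(v)$ be the topmost node whose bag contains $v$. The *adhesion set* of a tree edge $e=xy$ is $B_e=B_x\cap B_y$. The *torso* at $x$ is $G[B_x]$ with the adhesion set of every tree edge at $x$ made a clique. We use two standard properties.

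- **(T1)** If $e$ lies on the tree path between $x$ and $y$, then every path of $G$ from $B_x$ to $B_y$ meets $B_e$.
- **(T2)** If a path has distinct ends in $B_x$ and no inner vertex in $B_x$, then its ends are adjacent in the torso at $x$.

The next statement is the structure theorem of Robertson and Seymour [26] in algorithmic form [6, 11, 16]; see also [12] for this formulation of almost embeddings.

**Lemma 6.** *For every $h$ there is a $\kappa$ such that the following can be computed in polynomial time for any $K_h$-minor-free graph: a tree decomposition whose adhesion sets have size at most $\kappa$; for each node $x$, a set $A_x\subseteq B_x$ of at most $\kappa$ apices; and a $\kappa$-almost embedding of the torso at $x$ with $A_x$ deleted.*

We merge a node into its parent whenever its bag is contained in the parent's bag. This adds no edge to any remaining torso. Afterwards every non-root node is $\tau(v)$ for some $v$. Hence $\mathcal T$ has at most $n+1$ nodes and $\sum_x|B_x|\le(\kappa+1)n$.

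For planar and bounded-genus graphs, Lemma 6 is unnecessary. We use a single bag with no apices or vortices.

## 3 The vertex-labeled distance oracle

We prove Theorem 1 using the following lemma, whose proof is in Section 4.

**Lemma 7.** *Let $H$ be tame with maximum degree at most $\Delta$, and suppose that every $p$-vertex minor of $H$ has at most $\delta p$ edges, where $\Delta,\delta\ge1$ are integers. For any set $S$ of $k$ sites with offsets, one can build in polynomial time a structure of $O(\delta^2\Delta k)$ words that returns $\sigma_S(u)$ for any query vertex $u$. A query evaluates $O(\delta^2\Delta\log(k+1))$ distances $d_H(u,\cdot)$, spends proportional additional time, and does not otherwise access $u$ or $H$.*

### 3.1 Preprocessing

**The auxiliary graph.** Compute the decomposition of Section 2.3. For each node $x$, apply Lemma 4 to the torso minus $A_x$, obtaining a graph $H_x$. For each $v\in B_x\setminus A_x$, fix one copy $v^x$ of $v$ in $H_x$.

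Let $H$ be the disjoint union of the $H_x$, made connected by choosing one vertex in each component and joining the chosen vertices in a path. The new edges are bridges. Therefore $H$ has $O(n)$ vertices, bounded degree, and no $K_{h'}$ minor, for some $h'\ge h$ depending only on $h$. In the planar and bounded-genus cases, $H$ embeds in the same surface as $G$.

Let $\pi:V(H)\to V(G)$ send each copy to its original. Direct every edge of $H$ both ways, and give the arc from $r$ to $r'$ the weight $d_G(\pi(r),\pi(r'))$. These weights are symmetric if $G$ is undirected. They have two properties.

- **(H1)** $d_H(r,r')\ge d_G(\pi(r),\pi(r'))$ for all $r,r'$.
- **(H2)** If $u,v\in B_x$ and some shortest path from $u$ to $v$ in $G$ avoids $A_x$, then $d_H(u^x,v^x)=d_G(u,v)$.

Property (H1) is the triangle inequality. For (H2), list the vertices of the path that belong to $B_x$. By (T2), consecutive ones are adjacent in the torso minus $A_x$. They therefore have copies in $H_x$ joined by an arc whose weight is their distance in $G$. Moving between copies of one vertex in $H_x$ costs zero. This gives a walk of length $d_G(u,v)$, and (H1) gives equality.

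**The data for a label.** Fix $\lambda$ and let $k=|V_\lambda|$. Let $Y$ consist of the root of $\mathcal T$ and the closure of $\{\tau(v):v\in V_\lambda\}$ under lowest common ancestors. Then $|Y|\le2k$. If the subtree of a node meets $Y$, it contains a node of $Y$ that is an ancestor of all its other nodes of $Y$. We call this its *topmost* node of $Y$.

For $y\in Y$, call a tree edge at $y$ *active* if it leads into a component of $\mathcal T-y$ that meets $Y$. Define
$$P_y=\{v\in V_\lambda:\tau(v)=y\}\ \cup\bigcup_{e\text{ active at }y}B_e .$$

Each $y$ has at most one active edge to a parent. An active edge to a child can be charged to the topmost node of $Y$ in the child's subtree, and no node is charged twice. Hence
$$\sum_{y\in Y}|P_y|\le k+2\kappa|Y|=O(k).$$

These sets satisfy:

- **(P)** Every path from $B_y$ to a vertex $v\in V_\lambda$ meets $P_y$.

Indeed, if $\tau(v)=y$, then $v\in P_y$. Otherwise the first tree edge from $y$ towards $\tau(v)$ is active, and (T1) applies.

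The sites for $\lambda$ in $H$, and their offsets, are
$$S_\lambda=\{p^y:y\in Y,\ p\in P_y\setminus A_y\},\qquad \beta_\lambda(p^y)=d_G(p,\lambda).$$
For a vertex $v$ of $G$, let $\nu(v)$ be a nearest vertex labeled $\lambda$. We store $\nu(\pi(r))$ with each site $r\in S_\lambda$. With each $y\in Y$ we store $\nu(a)$ for all $a\in A_y$.

**The oracles.** Let $\gamma$ be the smallest positive difference between two of the polynomially many numbers $d_H(w,r)+\beta_\lambda(r)$, over all $w\in V(H)$, all labels $\lambda$, and all $r\in S_\lambda$. If there is no positive difference, set $\gamma=1$. Apply Lemma 3 to $H$, obtaining a tame graph $\tilde H$. By the choice of $\gamma$, any site of $S_\lambda$ minimizing $d_{\tilde H}(w,r)+\beta_\lambda(r)$ also minimizes $d_H(w,r)+\beta_\lambda(r)$.

Build the given distance oracle for $G$ and for $\tilde H$. For each nonempty $S_\lambda$, build the structure of Lemma 7 in $\tilde H$. All these structures share the oracle for $\tilde H$.

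**Navigation in $\mathcal T$.** Store $\mathcal T$ with depths, preorder intervals, and a linear-space, constant-time level ancestor structure [1]. With each vertex $v$, store $\tau(v)$ and the copy $v^{\tau(v)}$ if it exists. With each tree edge $xy$, store its adhesion set and the existing copies $b^x,b^y$ of each member $b$.

For each label, store $Y$ in preorder. The intervals of the nodes of $Y$ cut the preorder into at most $2|Y|$ ranges. Within a range, all nodes have the same nearest ancestor in $Y$, where a node counts as its own ancestor. Store these ranges and ancestors in a sorted array.

**Space complexity.** Apart from the two oracles, the data shared by all labels takes $O(n)$ words. Label $\lambda$ takes $O(|V_\lambda|)$ words, and $\sum_\lambda|V_\lambda|=n$. The total is $2s(Cn)+O(n)$. Everything other than the two oracles is built in polynomial time.

### 3.2 Query

A query $(u,\lambda)$ first computes a set $U$ of $O(1)$ pairs $(b,y)$ with $y\in Y$ and $b\in B_y$. It then collects a set $K\subseteq V_\lambda$ of $O(1)$ candidates.

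1. Let $x=\tau(u)$. If $x\in Y$, set $U=\{(u,x)\}$ and go to step 4.
2. Let $y_1$ be the nearest ancestor of $x$ in $Y$, and let $c$ be the child of $y_1$ towards $x$. Set $U=\{(b,y_1):b\in B_c\cap B_{y_1}\}$.
3. If the subtree of $c$ meets $Y$, let $y_2$ be its topmost node of $Y$, and let $e$ be the edge from $y_2$ to its parent. Add $(b,y_2)$ to $U$ for every $b\in B_e$.
4. For every $(b,y)\in U$, add $\nu(a)$ to $K$ for all $a\in A_y$. If $b\notin A_y$ and $S_\lambda\ne\emptyset$, also find the site $r\in S_\lambda$ whose cell contains $b^y$, and add $\nu(\pi(r))$ to $K$.
5. Use the oracle for $G$ to return a vertex $v\in K$ minimizing $d_G(u,v)$, together with this distance.

**Correctness.** We first show that some $(b,y)\in U$ satisfies
$$d_G(u,b)+d_G(b,\lambda)=d_G(u,\lambda).\tag{1}$$
This is immediate if $x\in Y$. Otherwise let $v=\nu(u)$, so that $\tau(v)\in Y$.

If $\tau(v)$ is outside the subtree of $c$, the tree path from $x$ to $\tau(v)$ uses the edge $cy_1$. If it is inside, then it lies in the subtree of $y_2$. That subtree does not contain $x$, by the choice of $y_1$, so the tree path uses $e$. In both cases, (T1) shows that a shortest path from $u$ to $v$ contains a vertex $b$ of some pair in $U$. This proves (1).

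Fix that pair $(b,y)$. We show that step 4 adds a vertex at distance at most $d_G(b,\lambda)$ from $b$. Let $Q$ be a shortest path from $b$ to $\nu(b)$.

If $Q$ contains an apex $a\in A_y$, then
$$d_G(b,\nu(a))\le d_G(b,a)+d_G(a,\lambda)=d_G(b,\lambda).$$

Otherwise $b\notin A_y$, and by (P) the path $Q$ contains some $p\in P_y\setminus A_y$. By (H2),
$$d_H(b^y,p^y)+\beta_\lambda(p^y)=d_G(b,\lambda).$$
The site $r$ found in step 4 is at least as good as $p^y$. Using (H1), we get
$$d_G(b,\nu(\pi(r)))\le d_G(b,\pi(r))+\beta_\lambda(r)\le d_H(b^y,r)+\beta_\lambda(r)\le d_G(b,\lambda).$$

By (1), some candidate is therefore within distance $d_G(u,\lambda)$ of $u$. Every candidate is labeled $\lambda$, so the answer is exact.

**Time complexity.** One binary search finds the nearest ancestor of $x$ in $Y$, and a level ancestor query finds $c$. If $y_2$ exists, it is the first node of $Y$ in the preorder interval of $c$, so a second binary search finds it.

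Since $|U|\le2\kappa$, there are $O(1)$ point location queries. Each makes $O(\log(k+1))$ calls to the oracle for $\tilde H$. Step 5 makes $O(1)$ calls to the oracle for $G$. This proves Theorem 1, given Lemma 7.

## 4 The point location data structure

As in the hierarchies of Kirkpatrick [17] and of Dobkin and Kirkpatrick [7], we repeatedly delete a constant fraction of the sites, chosen to have pairwise non-adjacent cells. A query undoes these deletions in reverse order.

The difficulty is that a surviving cell may touch many deleted cells, and we have no geometry with which to search among them. We therefore cut its shortest path tree into clusters that each touch few deleted cells. Sparsity of minors keeps the number of clusters linear. We also let each cluster contain only a few cluster roots of the previous round, in the spirit of fractional cascading [4]. Each round can then be undone with a constant number of distance queries.

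Throughout this section, $H$ is as in Lemma 7 and $d=d_H$.

### 4.1 Layers and anchors

**Definition 8.** A *layer* is a pair $(S,M)$ with $S\subseteq M\subseteq V(H)$ and $|M|\le4|S|$, where $S$ is a nonempty set of sites whose cells are all nonempty. The vertices of $M$ are *marks*. The *anchor* $\alpha(u)$ of a vertex $u$ is the first mark on $u\leadsto\sigma_S(u)$.

The anchor exists because sites are marks. By Lemma 5, it lies in the same cell as $u$.

With each mark $z$ we store $\sigma_S(z)$ and
$$\rho(z)=d(z,\sigma_S(z))+\beta(\sigma_S(z)).$$
One distance query then gives the triple
$$\mathrm{key}_u(z)=\big(d(u,z)+\rho(z),\ \sigma_S(z),\ d(u,z)\big).$$

**Lemma 9.** *The anchor $\alpha(u)$ is the unique mark with lexicographically smallest $\mathrm{key}_u$.*

*Proof.* Let $s=\sigma_S(u)$. For a mark $z$ with $t=\sigma_S(z)$, we have
$$(d(u,z)+\rho(z),\,t)\ \ge\ (d(u,t)+\beta(t),\,t)\ \ge\ (d(u,s)+\beta(s),\,s).$$
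Both inequalities are tight exactly when $t=s$ and $d(u,z)+d(z,s)=d(u,s)$. Since $H$ is tame, the latter equation says that $z$ lies on $u\leadsto s$. By Lemma 5, this already implies $t=s$.

So the first two coordinates are minimized precisely by the marks on $u\leadsto s$. Weights are positive, so the third coordinate selects the first of them. ∎

### 4.2 Preprocessing

The next lemma builds one layer from the previous one.

**Lemma 10.** *Let $(S,M)$ be a layer with $k=|S|\ge2$ and anchors $\alpha$. One can construct in polynomial time a layer $(S',M')$ with anchors $\alpha'$, and a list $\mathcal L(z)\subseteq M$ for each $z\in M'$, such that*

1. *$S'\subset S$ and $|S'|\le\big(1-\frac1{4\delta+2}\big)k$;*
2. *$|\mathcal L(z)|\le21\delta\Delta$ for all $z\in M'$;*
3. *$\alpha(u)\in\mathcal L(\alpha'(u))$ for every vertex $u$.*

*Proof.* Unless stated otherwise, cells and their trees $T_s$ are taken with respect to $S$.

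*Choosing the deleted sites.* Call a site *light* if its cell contains at most $8$ marks. Since $|M|\le4k$, at least $k/2$ sites are light.

Contracting every cell gives a minor of $H$. Each subgraph of this minor has a vertex of degree at most $2\delta$, so the minor can be colored greedily with $2\delta+1$ colors. Hence there is a set $I$ of exactly $\lceil k/(4\delta+2)\rceil$ light sites whose cells are pairwise non-adjacent.

Put $S'=S\setminus I$. This gives item 1. Moreover $|I|\le\lceil k/6\rceil\le k/2$, so $|S'|\ge k/2$.

*Forming clusters.* For a set $X$ of vertices in surviving cells, let $\Gamma(X)$ be the set of $t\in I$ such that an edge joins $X$ to $\mathrm{Vor}_S(t)$. Call $X$ *full* if
$$|\Gamma(X)|\ge2\delta\qquad\text{or}\qquad|X\cap M|\ge4 .$$

For each $s\in S'$, partition $T_s$ greedily from the leaves upwards, as in standard tree clustering [9]. On reaching a vertex $z$, let $X_z$ consist of $z$ and its descendants not yet assigned to a cluster. If $X_z$ is full or $z=s$, make $X_z$ a *cluster* with root $z$. Let $M'$ be the set of all cluster roots.

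The set $X_z$ is the union of $\{z\}$ and the sets $X_c$ of those children $c$ that are not cluster roots. It is therefore a subtree rooted at $z$, and none of these sets $X_c$ is full.

Each neighbor of $z$ contributes at most $2\delta$ sites to $\Gamma(X_z)$: fewer than $2\delta$ if it is such a child, one if it lies in a deleted cell, and none otherwise. Each such child also contributes at most three marks. Thus
$$|\Gamma(X_z)|\le2\delta\Delta,\qquad|X_z\cap M|\le3\Delta+1.\tag{2}$$

*Counting clusters.* Let $f$ be the number of clusters $X$ with $|\Gamma(X)|\ge2\delta$. These clusters and the cells of $I$ are pairwise disjoint connected sets. Contracting them and deleting all other vertices gives a minor with $f+|I|$ vertices and at least $2\delta f$ edges. Therefore
$$2\delta f\le\delta(f+|I|),$$
and so $f\le|I|$.

At most $|M|/4\le k$ clusters contain four or more marks. Every remaining cluster is rooted at a site of $S'$. It follows that
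$$|M'|\le|I|+k+|S'|=2k\le4|S'| .$$
Also $S'\subseteq M'$, and deleting sites can only enlarge the surviving cells. Hence $(S',M')$ is a layer.

*The lists.* For $z\in M'$, define
$$\mathcal L(z)=(X_z\cap M)\ \cup\ \{\alpha(z)\}\ \cup\bigcup_{t\in\Gamma(X_z)}\big(M\cap\mathrm{Vor}_S(t)\big).$$
The sites of $I$ are light, so (2) gives
$$|\mathcal L(z)|\le3\Delta+2+16\delta\Delta\le21\delta\Delta.$$
This is item 2.

*The lists contain the anchors.* Fix $u$. Let $s=\sigma_{S'}(u)$ and $P=u\leadsto s$, and let $y$ be the first vertex of $P$ in $\mathrm{Vor}_S(s)$.

Consider a vertex $x$ before $y$ on $P$, and let $t=\sigma_S(x)$. Then $x$ prefers $t$ to $s$, and by Lemma 5 so does $u$. Since $u$ prefers $s$ to every other site of $S'$, we have $t\in I$. Thus all vertices before $y$ lie in deleted cells. In particular, none of them is in $M'$.

From $y$ onwards, $P$ follows $T_s$ to its root. The first vertex of $M'$ on $P$ is therefore the root $z$ of the cluster containing $y$. That is, $\alpha'(u)=z$ and $y\in X_z$. There are two cases.

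- Suppose $y=u$. Then $\sigma_S(u)=s$, and $\alpha(u)$ is the first vertex of $M$ on $P$. The part of $P$ from $u$ to $z$ lies in $X_z$, and the rest is $z\leadsto s$. So either $\alpha(u)\in X_z\cap M$ or $\alpha(u)=\alpha(z)$.
- Suppose $y\ne u$. The vertices before $y$ form a path within the deleted cells. These cells are pairwise non-adjacent, so that path lies in a single cell $\mathrm{Vor}_S(t)$. This cell contains the predecessor of $y$, so $t\in\Gamma(X_z)$. It also contains $u$, so $\alpha(u)\in M\cap\mathrm{Vor}_S(t)$.

In both cases $\alpha(u)\in\mathcal L(z)$, which proves item 3.

The construction consists of computing the cells, a greedy coloring, and tree traversals, so it takes polynomial time. ∎

To build the structure of Lemma 7, first discard all sites with empty cells. This changes no answer. If $S_0$ is the remaining set, then $(S_0,M_0)=(S_0,S_0)$ is a layer. Apply Lemma 10 repeatedly to obtain layers $(S_i,M_i)$ for $i=0,\dots,m$, ending when $|S_m|=1$.

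For each mark $z$ of each layer, store a record containing $z$, its site in that layer, and its value $\rho(z)$ in that layer. If $i\ge1$, the record also has pointers to the records of $\mathcal L(z)$ in layer $i-1$.

**Space complexity.** By item 1 of Lemma 10,
$$m\le(4\delta+2)\ln k\qquad\text{and}\qquad\sum_i|M_i|\le4(4\delta+2)k.$$
Each record takes $O(\delta\Delta)$ words, for a total of $O(\delta^2\Delta k)$. The cells, trees and clusters are not stored.

### 4.3 Handling a point location query

Given $u$, evaluate the keys of the at most four marks of $M_m$, and let $z_m$ have the smallest key. For $i=m-1,\dots,0$, let $z_i$ be the mark of $\mathcal L(z_{i+1})$ with the smallest key in layer $i$. Return the site stored with $z_0$.

**Correctness.** By Lemma 9, $z_m$ is the anchor of $u$ in layer $m$. If $z_{i+1}$ is its anchor in layer $i+1$, then Lemma 10 places its anchor in layer $i$ on the list $\mathcal L(z_{i+1})$, and Lemma 9 identifies it as $z_i$. By induction, $z_0$ is the anchor of $u$ in layer $0$, so its site is $\sigma_S(u)$.

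**Time complexity.** The query evaluates at most
$$4+21\delta\Delta m=O(\delta^2\Delta\log(k+1))$$
keys. Each costs one distance query and constant further time. This completes the proofs of Lemma 7 and Theorem 1. ∎

### 4.4 A matching lower bound

The dependence on $k$ in the number of distance queries cannot be improved, even with randomization and unlimited space.

**Proposition 11.** *For every $k=2^\ell$ there is a tame undirected tree of maximum degree at most three, with a set $S$ of $k$ sites of offset zero, for which the following holds. Suppose an algorithm knows the tree and $S$, but learns about $u$ only through distance queries $d(u,\cdot)$. If it finds $\sigma_S(u)$, or the distance to it, with probability at least $2/3$ for every $u$, then it makes at least $\ell/6$ queries in the worst case.*

*Proof.* Take a complete binary tree with unit weights and leaves $u_1,\dots,u_k$. Attach a new site to each $u_j$ by an edge of weight $1+j/k$. Either the nearest site of $u_j$ or the distance to it determines $j$. Choose $u$ uniformly among the $u_j$, and fix the algorithm's random choices.

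At every moment, the $u_j$ consistent with the answers are exactly those in the subtree of some node $w$, initially the root. To see this, note that querying a vertex $z$ outside that subtree reveals nothing. Querying $z$ inside it reveals exactly the lowest common ancestor of $u$ and $z$, which again confines $u$ to a subtree.

In one query, $w$ descends more than $i$ levels only if the paths from $w$ to $u$ and to $z$ share their first $i$ edges. This has probability at most $2^{-i}$. The expected descent is therefore at most $2$, and after $r$ queries the expected depth of $w$ is at most $2r$.

Unless $w$ has depth $\ell$, the output is correct with conditional probability at most $1/2$. Success with probability $2/3$ thus requires reaching depth $\ell$ with probability at least $1/3$. Averaging over the algorithm's random choices gives $2r\ge\ell/3$. ∎

## Appendix A

Perturbing weights to make shortest paths unique is standard; see, for example, [2]. We include a deterministic version that produces ordinary numerical weights, so that the oracle remains a black box.

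*Proof of Lemma 3.* Let the graph have $N$ vertices, and put
$$\varepsilon=\frac{\gamma}{N(2N^2+1)}.$$
Start without arcs and insert them one at a time. Increase the weight of each inserted arc by $j\varepsilon$ for some $j\in\{1,\dots,2N^2+1\}$, chosen to keep shortest paths unique between all pairs at finite distance.

Suppose we insert $ab$ with new weight $w$, and let $d$ denote distances before the insertion. A new shortest path from $u$ to $v$ is either the old one, or the old path $u\leadsto a$ followed by $ab$ and the old path $b\leadsto v$. A tie therefore requires
$$w=d(u,v)-d(u,a)-d(b,v),$$
with all terms finite. This excludes at most $N^2$ values of $j$, so a valid choice exists and can be found in polynomial time.

For symmetric weights, insert $ab$ and $ba$ together. Ties with old paths exclude at most $2N^2$ values. Two shortest paths from $u$ cannot use the edge in opposite directions, since each of $a,b$ would then be strictly farther from $u$ than the other.

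All resulting weights are positive, and the length of a simple path grows by at most $(N-1)(2N^2+1)\varepsilon<\gamma$. ∎

For integer input weights, we may take $\gamma=1$ in Section 3 and multiply the perturbed weights and the offsets by $1/\varepsilon$. All of them are then integers with $O(\log n)$ additional bits.
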